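\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\mult}{mult}

\title[Very ampleness in complexity one]{On Fujita's very ampleness conjecture\\ for $G$-varieties of complexity one}
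\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Fujita's very ampleness conjecture for all smooth projective varieties on which a connected reductive group acts with complexity at most one. A torus-invariant valuation reduces the separation of tangent vectors to a problem on each ray spanned by the tangent weights at a fixed point. This step also applies to torus actions of arbitrary complexity, provided that the fixed locus has dimension at most one and no ray carries three weights.
\end{abstract}

\thanks{\emph{2020 Mathematics Subject Classification} 14C20, 14L30, 14F18, 14M27.\\
\emph{Key words and phrases:} adjoint line bundles, reductive group actions, complexity, invariant valuations, multiplier ideals.}

\maketitle
\tableofcontents

\section*{Introduction}

All varieties and algebraic groups below are defined over the field of complex numbers.
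\medskip

{\bf Goal.} Let $L$ be an ample line bundle on a smooth projective variety $X$ of dimension $n$. Fujita \cite{Fuj87} conjectured that $K_X+mL$ is globally generated for $m\geq n+1$ and very ample for $m\geq n+2$. Projective space shows that neither bound can be lowered. Our purpose is to establish the very ampleness statement whenever $X$ carries a reductive group action of complexity at most one.
\medskip

{\bf Context.} Both statements follow from Riemann--Roch for curves and from Reider's theorem \cite{Rei88} for surfaces. Global generation was proved in dimensions three, four and five in \cite{EL93,Kaw97,YZ20}, and a proof in all dimensions is given in the recent preprint \cite{OAI26}. Much less is known about very ampleness, which to our knowledge is open already for threefolds. It holds for toric varieties \cite{Mus02,Pay06}, and Dao \cite{Dao26} has proved it for projective bundles over curves.

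Let a connected reductive group $G$ act on $X$, and let $B\subseteq G$ be a Borel subgroup. The \emph{complexity} of the action is the codimension of a general $B$-orbit, which is also the transcendence degree of $\CC(X)^B$ (see \cite{Vin86,Tim11}). Complexity zero gives the spherical varieties. Complexity one includes $n$-folds with a faithful action of an $(n-1)$-dimensional torus, varieties whose general orbits are spherical of codimension one, and equivariant compactifications of the quotients of $\SL_2$ by finite subgroups.

The closest earlier work is that of Altmann and Ilten \cite{AI20}, who proved the global generation statement for torus actions of complexity one, allowing rational Gorenstein singularities. They also constructed smooth $\Gm$-surfaces with ample line bundles of which arbitrarily many multiples have base points. Thus very ampleness cannot be deduced from ampleness alone, as it is for smooth toric varieties.
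\medskip

{\bf Main results.} We first deal with tangent vectors. A line bundle \emph{generates $1$-jets} at $x$ if its global sections surject onto its restriction to the subscheme defined by $\mm_x^2$. When this holds everywhere, the line bundle defines a finite unramified morphism. By a \emph{ray} we mean an open rational half-line in the character space of a torus. The hypotheses of the following statement put no bound on the complexity.

\begin{thmA}
Let a torus $T$ act on a smooth projective variety $X$ of dimension $n$, with $\dim X^T\leq 1$. Assume that, for each fixed point and each ray, the tangent weights on that ray either number at most two (with multiplicity) or are totally ordered by divisibility. Then $K_X+mL$ generates $1$-jets at every point, for every ample line bundle $L$ and every $m\geq n+2$.
\end{thmA}

The main tool is the monomial valuation at a fixed point which assigns to each eigencoordinate the Euclidean length of its weight. By the triangle inequality, the initial form of a suitable eigensection involves only the coordinates whose weights lie on one ray. The problem therefore splits into independent problems on the attracting cells of the rays (Proposition \ref{p-split}). We solve them for cells of dimension two, which may contain a pencil of cuspidal curves of arbitrarily high multiplicity (Proposition \ref{p-plane}).

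For an action of complexity at most one, these cells have dimension at most three, and those of dimension three are open in $\SL_2$-threefolds. To separate points, we study Borel eigenfunctions and the curve with function field $\CC(X)^B$, in the spirit of the Luna--Vust theory \cite{LV83,Tim11}. This leads to our main result.

\begin{thmB}
Let $X$ be a smooth projective variety of dimension $n$ with an action of a connected reductive group of complexity at most one. Then $K_X+mL$ is very ample for every ample line bundle $L$ and every $m\geq n+2$.
\end{thmB}

\begin{corC}
Fujita's very ampleness conjecture holds for every smooth projective threefold with a faithful action of a connected reductive group of dimension at least two.
\end{corC}

We also obtain the conjecture for GKM varieties, and for unipotent group actions with finitely many fixed points (Proposition \ref{p-solv}). None of the results on global generation quoted above is used in the proofs of Theorems A and B.
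\medskip

{\bf Content of the article.} Section \ref{s-prel} collects the tools that we need on multiplier ideals and stable curves. Section \ref{s-cells} introduces tame cells and carries out the reduction to rays. In Section \ref{s-tame} we give three criteria for tameness. They are applied to tangent vectors in Section \ref{s-tangent}, where Theorem A is proved. Section \ref{s-points} treats the separation of points and completes the proofs of Theorem B and Corollary C.
\medskip

{\bf Notation.} The letter $X$ denotes a smooth irreducible projective variety of dimension $n\geq1$, and $L$ an ample line bundle on $X$. Line bundles are written additively. Curves are irreducible and reduced. We fix an integer $m\geq n+2$ and put $A=K_X+mL$.

When a connected solvable group acts, every line bundle on $X$ is linearizable. The same holds for a connected reductive group $G$ after passing to a finite cover, and we fix a linearization of $L$. We write $B=TU$ and $B^-=TU^-$ for opposite Borel subgroups of $G$, with common maximal torus $T$ and unipotent radicals $U$, $U^-$. The words \emph{eigensection} and \emph{eigenfunction} refer to $T$ unless another group is named.

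\begin{remark}
Under the hypotheses of Theorem A alone, we do not prove that $A$ separates points. We also do not treat arbitrary rays carrying three or more weights.
\end{remark}

\section{Preliminaries}\label{s-prel}

In Section \ref{s-mult} we produce adjoint sections with a prescribed initial form, by a variant of the usual vanishing argument. Section \ref{s-curves} concerns curves stable under a solvable group.

\subsection{Multiplier ideals and monomial valuations}\label{s-mult}

Let $x_1,\dots,x_n$ be local coordinates at a point $x$ of a smooth variety, and let $w_1,\dots,w_n$ be positive numbers. The \emph{monomial valuation} $w$ assigns to a germ $f$ the least weight $\sum\nu_iw_i$ of a monomial $x^\nu$ in its Taylor series. The sum of the terms of least weight is the \emph{initial form} $\ini(f)$. For an effective $\QQ$-divisor given near $x$ by $D=\frac1N\dv(h)$, we put $w(D)=w(h)/N$ and $\ini(D)=\frac1N\dv(\ini(h))$. The latter is a $\QQ$-divisor on $\Aff^n$.

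We denote by $\JJ(D\cdot\fa^c)$ the multiplier ideal attached to $D$, an ideal $\fa$ and a rational number $c\geq0$. We set
$$\JJ^-(D)=\JJ((1-\varepsilon)D)\qquad\text{for }0<\varepsilon\ll1.$$
The following facts can be found in \cite[Sections 9.2, 9.4 and 9.5]{Laz04}.
\begin{itemize}
\item[(J1)] (Nadel vanishing.) Let $\pi$ be a log resolution of $D$ and $\fa$ on $X$, and let $F$ be the divisor defined by $\fa$ on it. If $\pi^*(mL-D)-cF$ is nef and big, then $H^1(X,A\otimes\JJ(D\cdot\fa^c))=0$.
\item[(J2)] (Restriction.) If $Y$ is a smooth hypersurface not contained in the support of $D$, then $\JJ(D|_Y)\subseteq\JJ(D)\cdot\OO_Y$.
\item[(J3)] (Products.) On a product, $\JJ(p_1^*D_1+p_2^*D_2)=p_1^{-1}\JJ(D_1)\cdot p_2^{-1}\JJ(D_2)$.
\item[(J4)] If the $w_i$ are rational and $f\in\JJ(D\cdot\fa^c)_x$, then $w(f)+\sum w_i>w(D)+c\,w(\fa)$.
\end{itemize}
Moreover $\JJ(\mm_x^n)=\mm_x$ and $\JJ(\mm_x^{n+1})=\mm_x^2$. In the next two lemmas the $w_i$ are rational, and we rescale them to be integers.

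\begin{lemma}\label{l-initial}
Every nonzero $w$-homogeneous polynomial $g\in\JJ(\ini(D))$ is the initial form of an element of $\JJ(D)_x$.
\end{lemma}

\begin{proof}
Choose an affine neighborhood $Y=\mathrm{Spec}\,R$ of $x$ on which $D=\frac1N\dv(h)$, and on which the $x_i$ define an \'etale map to $\Aff^n$ and have $x$ as their only common zero. Let $\mathcal Y$ be the pullback of $Y$ under
$$\Aff^{n+1}\to\Aff^n,\qquad(\xi,\tau)\mapsto(\tau^{w_1}\xi_1,\dots,\tau^{w_n}\xi_n).$$
This is a smooth affine variety with $\{\tau\neq0\}=Y\times\Gm$ and $\{\tau=0\}=\Aff^n$. Its algebra of functions is a graded subalgebra of $R[\tau,\tau^{-1}]$. For nonzero $f\in R$, the function $\tau^{-w(f)}f$ is regular on $\mathcal Y$ and restricts to $\ini(f)$ on $\Aff^n$.

Put $\mathcal D=\frac1N\dv(\tau^{-w(h)}h)$. By (J2), $g$ is the restriction of an element of $\JJ(\mathcal D)$. This ideal is graded, so we may take the element to be $\tau^{-w(g)}f$ with $f\in R$. Then $\ini(f)=g$. Restriction to $Y\times\Gm$ shows that $f\in\JJ(D)$.
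\end{proof}

\begin{lemma}\label{l-lift}
Let $D\sim_\QQ tL$ be an effective $\QQ$-divisor on $X$ with $t<m$. Let $g\in\JJ^-(\ini(D))$ be a nonzero $w$-homogeneous polynomial such that $w(D)=w(g)+\sum w_i$. Then $A$ has a global section with initial form $g$ in a given trivialization at $x$.
\end{lemma}

\begin{proof}
Choose $r$ such that $\OO(rL)\otimes\mm_x$ is globally generated. Choose rational numbers $c,\varepsilon>0$ with $t+cr<m$, $\varepsilon<1$ and $\varepsilon\, w(D)\leq c\,w(\mm_x)$. Put $D'=(1-\varepsilon)D$. The sheaf $\JJ(D')/\JJ(D'\cdot\mm_x^c)$ is supported at $x$, and by (J1) the map
$$H^0(X,A\otimes\JJ(D'))\longrightarrow A\otimes\JJ(D')/\JJ(D'\cdot\mm_x^c)$$
is surjective. Lemma \ref{l-initial} gives $f\in\JJ(D')_x$ with $\ini(f)=g$. Hence some global section is congruent to $f$ modulo $\JJ(D'\cdot\mm_x^c)_x$. By (J4), the elements of this ideal have valuation greater than $w(D)-\sum w_i=w(g)$.
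\end{proof}

\subsection{Stable curves}\label{s-curves}

Let $H=T\ltimes U$ be a connected solvable linear algebraic group. The first lemma rests on an argument of Hirschowitz \cite{Hir84}. Invariant curves have been used to compute Seshadri constants in \cite{DiR99,HMP10,BHK22}.

\begin{lemma}\label{l-nef}
Let $H$ act on $X$, let $Y\subseteq X$ be an irreducible closed $H$-stable subvariety, and let $\Sigma$ be a finite set of smooth $H$-fixed points of $Y$. Assume that $\sum_{p\in\Sigma}\mult_pC\leq1$ for every $H$-stable curve $C\subseteq Y$. If $\pi$ is the blow-up of $Y$ along $\Sigma$, with exceptional divisor $E$, then $\pi^*L-E$ is nef.
\end{lemma}

\begin{proof}
Apply Borel's fixed point theorem to an orbit closure in the Chow variety of the blow-up. It shows that every curve is numerically equivalent to an effective combination of $H$-stable curves. Such a curve either lies in $E$, and then has positive degree, or is the strict transform of an $H$-stable curve $C$, and then has degree at least $L\cdot C-1\geq0$.
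\end{proof}

\begin{lemma}\label{l-curves}
Let $H$ act on $X$, let $M$ be an ample linearized line bundle, and let $C\subseteq X$ be an $H$-stable curve.
\begin{itemize}
\item[(i)] If $U$ acts nontrivially on $C$, then $C$ is smooth and has only one $U$-fixed point.
\item[(ii)] If $T$ acts nontrivially on $C$, then $C$ has exactly two $T$-fixed points, and $T$ acts on the fibers of $M$ at these points by distinct characters.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Embed $X$ equivariantly by a multiple of $M$. Then $C$ is the closure of $\{[\exp(t\xi)v]\}$ for some $\xi\in\mathrm{Lie}\,U$ and some vector $v$. As $\xi$ is nilpotent, the nonzero vectors $\xi^jv$ are linearly independent. So $C$ is a rational normal curve, and only the point $t=\infty$ is fixed.

(ii) The normalization of $C$ is $\PP^1$. The characters at $0$ and $\infty$ differ by $M\cdot C$ times the nontrivial character of the coordinate. In particular $0$ and $\infty$ have distinct images in $C$.
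\end{proof}

\section{Cells}\label{s-cells}

In this section a torus $T$ acts on $X$. In Section \ref{s-level} we define a property of certain $T$-stable affine spaces in $X$, called tameness. In Section \ref{s-rays} we show that it controls the $1$-jets of $A$ at a fixed point.

\subsection{Levels and tameness}\label{s-level}

A \emph{cell} is a $T$-stable locally closed subvariety $V\subseteq X$ such that $\CC[V]$ is a polynomial ring in eigenfunctions $y_1,\dots,y_d$ whose weights lie on one ray. Writing these weights as multiples of one vector of the ray gives a grading of $\CC[V]$ with $\deg y_i>0$. It is unique up to a scalar. We put $\kappa_V=\sum\deg y_i$.

The line bundle $L|_V$ has a generator. This generator is unique up to a constant, hence is an eigensection. Using it, we regard the image of $H^0(X,NL)$ under restriction as a graded subspace $W_N\subseteq\CC[V]$. We have $W_NW_{N'}\subseteq W_{N+N'}$. For large $N$, the space $W_N$ is identified with $H^0(\overline V,NL)$. It then contains $1$, since some eigensection does not vanish at the origin of $V$.

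\begin{definition}
A $\QQ$-divisor $\Delta$ on $V$ has \emph{level} $t\in\QQ_{>0}$ if $\Delta=\frac tN\dv(h)$ for some $N$ and some nonzero homogeneous $h\in W_N$. Its \emph{degree} is $\frac tN\deg h$.
\end{definition}

Such a divisor is the restriction of $D=\frac tN\dv(\sigma)\sim_\QQ tL$, where $\sigma$ is an eigensection on $X$. Levels and degrees are additive under positive rational combinations. The zero divisor has every level.

\begin{definition}\label{d-tame}
A cell $V$ of dimension $d$ is \emph{tame} if the following hold.
\begin{itemize}
\item[(a)] For every $\varepsilon>0$ there is a divisor $\Delta_0$ of level at most $d+\varepsilon$ and degree $\kappa_V$ with $1\in\JJ^-(\Delta_0)$.
\item[(b)] There are homogeneous $g_1,\dots,g_d\in\CC[V]$ with linearly independent linear parts, and divisors $\Delta_1,\dots,\Delta_d$ of level less than $d+2$, such that $\deg\Delta_j=\kappa_V+\deg g_j$ and $g_j\in\JJ^-(\Delta_j)$.
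\end{itemize}
\end{definition}

\subsection{Reduction to rays}\label{s-rays}

Let $x\in X^T$. On a $T$-stable affine neighborhood of $x$, choose eigenfunctions $x_1,\dots,x_n$, of weights $\chi_1,\dots,\chi_n$, which are local coordinates at $x$.

Let $\rho$ be a ray containing some $\chi_i$, with primitive character $\chi_\rho$. Put $I_\rho=\{i:\chi_i\in\rho\}$ and $T_\rho=\ker\chi_\rho$. Let $X_\rho$ be the component through $x$ of the smooth variety $X^{T_\rho}$. The group $T/T_\rho\simeq\Gm$ acts on it. Let $V_\rho\subseteq X_\rho$ be the set of points attracted to $x$, in the direction in which the functions of weight in $\rho$ tend to zero.

By the theorem of Bia{\l}ynicki-Birula \cite{BB73}, $V_\rho$ is a cell of dimension $|I_\rho|$. It lies in the chosen neighborhood. The $x_i$ with $i\notin I_\rho$ vanish on it for reasons of weight, and the others are homogeneous coordinates on it. We call the $V_\rho$ the \emph{cells at $x$}.

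\begin{proposition}\label{p-split}
Assume that $X^T$ has dimension at most one at $x$ and that all cells at $x$ are tame. Then $A$ generates $1$-jets at $x$.
\end{proposition}

\begin{proof}
\emph{Step 1. The weight zero.} At most one $\chi_i$ is zero. If there is one, denote the corresponding coordinate by $z$, and let $C$ be the fixed curve through $x$. Let $\varepsilon>0$. Since $L\cdot C\geq1$, Riemann--Roch gives large integers $r$ and $N\leq(1+\varepsilon)r$ and a section of $NL$ on $C$ vanishing to order exactly $r$ at $x$. It lifts to an eigensection $\sigma$ on $X$.

We treat the $z$-line as an additional cell of dimension one, with $g_1=z$, $\Delta_0=\dv(z)$ and $\Delta_1=2\dv(z)$. As the corresponding divisors on $X$ we take $\frac1r\dv(\sigma)$ and $\frac2r\dv(\sigma)$. They have the levels required in Definition \ref{d-tame} when $\varepsilon$ is small.

\emph{Step 2. The divisor.} We make one of the following choices. Either we take $\Delta_0$ on every cell and put $g=1$, or we take some $\Delta_j$ on one cell and $\Delta_0$ on all the others, and put $g=g_j$. Let $D$ be the sum of the corresponding divisors on $X$. The dimensions of the cells add up to $n$. So for small $\varepsilon$ we have $D\sim_\QQ tL$ with $t<n+2\leq m$.

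A multiple of the summand of $D$ attached to $\rho$ has a local equation $h_\rho$ which is an eigenfunction. Its restriction to $V_\rho$ is a nonzero homogeneous polynomial of positive degree. Hence its weight $\chi$ lies on $\rho$. Likewise $\sigma$ has a local equation $h_0$, whose restriction to $C$ has order $r$.

\emph{Step 3. The valuation.} Fix a Euclidean norm on the character space. Put $w_i=\|\chi_i\|$ if $\chi_i\neq0$, and give $z$ a weight $\delta>0$ such that $r\delta$ is smaller than all these $w_i$. A monomial $x^\nu$ occurring in $h_\rho$ satisfies $\sum\nu_i\chi_i=\chi$. Therefore
$$\sum\nu_iw_i\geq\|\chi\|,$$
with equality exactly when $x^\nu$ involves only the variables indexed by $I_\rho$. It follows that $\ini(h_\rho)=h_\rho|_{V_\rho}$. By the choice of $\delta$, the form $\ini(h_0)$ is a nonzero multiple of $z^r$.

Now replace $\delta$ and the numbers $\|\chi_\rho\|$ by nearby rational numbers, keeping the ratios of the $w_i$ within each $I_\rho$. Only finitely many monomials have weight below a given bound, so these initial forms do not change.

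\emph{Step 4. Conclusion.} The divisor $\ini(D)$ is the sum of the pullbacks of the chosen divisors to the product $\Aff^n$ of the cells. By (J3) we have $g\in\JJ^-(\ini(D))$. The conditions on degrees give $w(D)=w(g)+\sum w_i$. Lemma \ref{l-lift} yields a section of $A$ with initial form $g$.

There are only $n+1$ choices in Step 2, so a single valuation $w$ serves for all of them. We obtain one section which does not vanish at $x$, and $n$ sections which do. The linear part of each of the latter is that of the corresponding $g_j$, plus a combination of coordinates of larger weight. These $n$ linear parts are therefore independent.
\end{proof}

\section{Tameness}\label{s-tame}

We now prove that three kinds of cells are tame. The two-dimensional case is the main one.

\subsection{Cells with smooth orbit closures}

\begin{lemma}\label{l-smooth}
A cell $V$ is tame if the degrees of its coordinates $y_1,\dots,y_d$ are totally ordered by divisibility.
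\end{lemma}

\begin{proof}
On a one-dimensional orbit, a nonzero coordinate of least degree is a parameter, and the other coordinates are constant multiples of its powers. So every $T$-stable curve in $V$ is smooth. By Lemma \ref{l-nef}, the Seshadri constant of $L$ on $\overline V$ at the origin is at least $1$.

Let $t>1$ be rational. For $N$ large and divisible, $NtL$ generates $N$-jets on $\overline V$ at the origin \cite[Theorem 5.1.17]{Laz04}. Hence $W_{Nt}$ contains a homogeneous polynomial whose part of lowest order is $y_i^N$. We get divisors $\Theta_i$ of level $t$ and degree $\deg y_i$ such that $\ini(\Theta_i)=\dv(y_i)$ for the valuation with all weights equal to $1$.

Put $\Delta_0=\sum\Theta_i$ and $\Delta_j=\Delta_0+\Theta_j$. Their levels are $dt$ and $(d+1)t$. By Lemma \ref{l-initial}, the ideal $\JJ^-(\Delta_0)$ contains a germ with initial form $1$, and $\JJ^-(\Delta_j)$ contains one with initial form $y_j$. These ideals are homogeneous. So the first contains $1$, and the second contains a homogeneous $g_j$ with linear part $y_j$. It remains to take $t$ close to $1$.
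\end{proof}

\subsection{Planes}

\begin{proposition}\label{p-plane}
Every cell of dimension two is tame.
\end{proposition}

\begin{proof}
Write $\CC[V]=\CC[y,z]$, and normalize the grading so that $\deg y=b$ and $\deg z=a$ are coprime integers. By Lemma \ref{l-smooth} we may assume $a,b\geq2$. The $T$-stable curves in $V$ are the two axes and the curves $C_\lambda=\{y^a=\lambda z^b\}$, $\lambda\neq0$. As divisors, the $C_\lambda$ have degree $ab$.

\emph{Step 1. A criterion.} Let
$$\Delta=p\dv(y)+q\dv(z)+\sum\psi_\lambda C_\lambda$$
be effective. We claim that $y^i\in\JJ^-(\Delta)$ as soon as
\begin{equation}\label{e-crit}
\deg\Delta=a+(i+1)b,\qquad p\leq i+1,\qquad q\leq1,\qquad\psi_\lambda\leq1\ \text{ for all }\lambda.
\end{equation}
Indeed, substitute $y=Y^b$ and $z=Z^a$ in the integrability condition defining $\JJ((1-\varepsilon)\Delta)$. With the Jacobian included, the integrand becomes a constant times $\prod|\ell_k(Y,Z)|^{2e_k}$, where the $\ell_k$ are pairwise independent linear forms. By \eqref{e-crit}, each $e_k>-1$ and $\sum e_k>-2$. Such a function is locally integrable.

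\emph{Step 2. Three divisors of level one.} Let $C\subseteq V$ be a $T$-stable curve, and let $h$ be the degree of the coordinate on its normalization. Thus $h=b$ for $\{z=0\}$, $h=a$ for $\{y=0\}$, and $h=1$ for $C_\lambda$. Take an eigensection of $NL$ which does not vanish at the second fixed point of $\overline C$. It gives an element of $W_N$ which is nonzero on $C$ and has degree $Nh\,(L\cdot\overline C)\geq Nh$. Taking convex combinations with the zero divisor, we find, for each rational $e\in[0,h]$, a divisor of level $1$ and degree $e$ which does not contain $C$. In particular there are
\begin{itemize}
\item a divisor $\Theta_y$ of level $1$ and degree $b$, with $q=0$;
\item a divisor $\Theta_z$ of level $1$ and degree $a$, with $p=0$.
\end{itemize}
Taking $e=1$, we see that for a suitable $N$ the elements of degree $N$ in $W_N$ have no common factor. Averaging the divisors of many general such elements gives
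\begin{itemize}
\item a divisor $\Theta$ of level $1$ and degree $1$, whose coefficients are as small as we wish, and which contains neither axis nor any prescribed curve $C_\lambda$.
\end{itemize}

The divisor $\Delta_0=\Theta_y+\Theta_z$ has level $2$. It satisfies \eqref{e-crit} with $i=0$, because $a+b\leq ab$. This proves Condition (a) of Definition \ref{d-tame}. For Condition (b) we take $g_1=y$ and $g_2=z$. By symmetry, it suffices to find $\Delta$ of level less than $4$ satisfying \eqref{e-crit} with $i=1$.

\emph{Step 3. The case $a\geq3$.} If $a+2b\leq ab$, then $\Delta=2\Theta_y+\Theta_z$ works and has level $3$. This inequality reads $(a-2)(b-1)\geq2$, so it fails only for $(a,b)=(3,2)$. In that case take
$$\Delta=2\Theta_y+\tfrac35\Theta_z+\tfrac65\Theta.$$
Its degree is $7$ and its level is $19/5$. The first two terms contribute at most $29/30$ to each $\psi_\lambda$, so \eqref{e-crit} holds for a suitable $\Theta$.

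\emph{Step 4. The case $a=2$.} Each $C_\lambda$ has coefficient at most $1/2$ in $\Theta_y$. If all these coefficients are smaller than $1/2$, take
$$\Delta=2\Theta_y+\eta\Theta_z+(2-2\eta)\Theta$$
with $\eta>0$ small. Its degree is $2b+2$, its level is $4-\eta$, and \eqref{e-crit} holds for a suitable $\Theta$.

Otherwise $\Theta_y=\frac12C$ for a single curve $C=C_\lambda$.

\emph{Claim. There is a divisor $\Theta'$ of level $1$ whose degree $e$ and coefficient $\psi$ along $C$ satisfy $e>1+(2b-2)\psi$.}

Suppose not. Then a nonzero homogeneous element of $W_N$, of degree $k$ and order $\mu$ along $C$, satisfies
$$2b\mu\leq k\leq N+(2b-2)\mu.$$
The number of pairs of nonnegative integers $(k,\mu)$ with this property is
$$\sum_{0\leq\mu\leq N/2}(N-2\mu+1)=N^2/4+O(N).$$
Each pair accounts for at most one dimension of $W_N$, since the graded pieces of $\CC[C]$ have dimension at most one. On the other hand, $\dim W_N=(L^2\cdot\overline V)N^2/2+O(N)$ and $L^2\cdot\overline V\geq1$. This contradiction proves the claim.

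Now choose $\Theta$ not containing $C$, and put
$$\Delta=(2-2\eta\psi)\Theta_y+\eta\Theta'+(2+2b\eta\psi-\eta e)\Theta$$
with $\eta>0$ small. Its degree is $2b+2$. Its coefficient along $C$ is $1$, and its other coefficients are as small as we wish. So \eqref{e-crit} holds. Its level is
$$4-\eta\bigl(e-1-(2b-2)\psi\bigr)<4,$$
which finishes the proof.
\end{proof}

\subsection{Cells with a coordinate of level one}

\begin{lemma}\label{l-three}
Let $V$ be a cell of dimension three. Assume that there is a homogeneous $u\in\CC[V]$, with nonzero linear part, such that $\dv(u)$ has level $1$. Then $V$ is tame.
\end{lemma}

\begin{proof}
Complete $u$ to homogeneous coordinates $u,y,z$. The cell $S=\{u=0\}$ is tame by Proposition \ref{p-plane}. Let $g_1,g_2\in\CC[y,z]$ and $\Delta_0,\Delta_1,\Delta_2$ be as in Definition \ref{d-tame} for $S$, with $\varepsilon<1$. Each $\Delta_j$ is the restriction of a divisor $\tilde\Delta_j$ on $V$ of the same level and degree. Put
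$$\Delta_j'=\dv(u)+\tilde\Delta_j\quad(j=0,1,2),\qquad\Delta_3'=2\dv(u)+\tilde\Delta_0.$$
The level of $\Delta_0'$ is at most $3+\varepsilon$, and the other levels are less than $5$.

Consider the monomial valuation with weights $\deg u+1$, $\deg y$, $\deg z$. The initial form of $\tilde\Delta_j$ is the cylinder over $\Delta_j$. By (J3) and Lemma \ref{l-initial}, the ideals $\JJ^-(\Delta_j')$ contain germs with initial forms $1,g_1,g_2,u$, respectively. Taking homogeneous components, we see that they contain $1,g_1',g_2',u$, where $g_j'$ is homogeneous and $g_j'\equiv g_j\pmod u$. The linear parts of $g_1',g_2',u$ are independent, and the degrees are the required ones.
\end{proof}

\section{Separation of tangent vectors}\label{s-tangent}

We apply the previous criteria, first to torus actions and then to reductive group actions of complexity at most one.

\begin{proof}[Proof of Theorem A]
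All cells at all fixed points are tame, by Lemma \ref{l-smooth} and Proposition \ref{p-plane}. By Proposition \ref{p-split}, $A$ generates $1$-jets at the fixed points. The locus where it fails to do so is closed and $T$-stable. As it has no fixed point, it is empty.
\end{proof}

For the rest of this section, a connected reductive group $G$ acts on $X$ with complexity at most one. We use the following theorem of Vinberg: for every Borel subgroup $B$ and every irreducible $B$-stable subvariety $Y\subseteq X$, the transcendence degree of $\CC(Y)^B$ is at most the complexity of $X$ (see \cite{Vin86}, \cite[Theorem 2.2]{Kno95}, \cite[Theorem 5.7]{Tim11}). For the spherical analogue of the next lemma, see Brion \cite[Section 7.1]{Bri97}.

\begin{lemma}\label{l-compl}
Let $S\subseteq T$ be a subtorus with centralizer $Z$. Then $Z$ acts with complexity at most one on each component $Y$ of $X^S$.
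\end{lemma}

\begin{proof}
Choose a one-parameter subgroup $\lambda$ of $S$ with the same fixed points and the same centralizer as $S$. Let $P=P_u\rtimes Z$ be the parabolic subgroup of those $g$ for which $\lambda(t)g\lambda(t)^{-1}$ has a limit as $t\to0$. The set $Y^+$ of points $p$ with $\lim_{t\to0}\lambda(t)p\in Y$ is an irreducible $P$-stable subvariety. The limit map $Y^+\to Y$ is a surjective morphism \cite{BB73}, which is $Z$-equivariant and $P_u$-invariant.

Let $B_Z$ be a Borel subgroup of $Z$. Then $P_uB_Z$ is a Borel subgroup of $G$, and $\CC(Y)^{B_Z}$ embeds into $\CC(Y^+)^{P_uB_Z}$. We conclude by Vinberg's theorem.
\end{proof}

\begin{theorem}\label{t-jets}
We have $\dim X^T\leq1$, and $A$ generates $1$-jets at every point of $X$.
\end{theorem}

\begin{proof}
The first assertion is Lemma \ref{l-compl} for $S=T$. As in the proof of Theorem A, it remains to show that each cell $V_\rho$ at a fixed point $x$ is tame.

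Let $Z$ be the centralizer of $T_\rho$. The group $Z/T_\rho$ is reductive of rank one. So its Borel subgroups have dimension one if it is a torus, and dimension two otherwise. By Lemma \ref{l-compl}, $\dim X_\rho\leq3$. Cells of dimension at most two are tame, so we may assume that $\dim V_\rho=3$. Then $V_\rho$ is open and dense in $X_\rho$. Moreover $\mathrm{Lie}\,Z$ contains an $\mathfrak{sl}_2$-triple $(e,h,f)$, where $e$ and $f$ are root vectors for opposite roots proportional to $\chi_\rho$.

Let $s$ be the generator of $L|_{V_\rho}$. Since $1\in W_N$ for large $N$, the section $s^N$ extends to $X_\rho$. As $X_\rho$ is smooth, $s$ itself belongs to the $\mathfrak{sl}_2$-module $H^0(X_\rho,L)$. The functions $(es)/s$ and $(fs)/s$ are regular on $V_\rho$ and homogeneous of opposite nonzero degrees. So one of them is zero, and we may assume that $es=0$.

Write $hs=\ell s$. We have $\ell\neq0$. Indeed, $h$ acts on $\CC[V_\rho]$ by a nonzero multiple of the degree. If $\ell=0$, then its eigenvalues on $H^0(X_\rho,NL)\subseteq\CC[V_\rho]s^N$ all have the same sign. They would thus all be zero, and $H^0(X_\rho,NL)$ would be one-dimensional for every $N$, contradicting ampleness.

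Put $u=(fs)/s$. Then $e\cdot u=(efs)/s=\ell\neq0$, so $u$ has a nonzero linear part. As $fs$ is a section of $L$ on $\overline{V_\rho}$, the divisor $\dv(u)$ has level $1$. Lemma \ref{l-three} applies.
\end{proof}

\section{Separation of points}\label{s-points}

In Section \ref{s-solv} we reduce the question to a pair of fixed points of a solvable group. In Section \ref{s-quot} we use the quotient curve to treat such a pair in complexity one.

\subsection{Solvable group actions}\label{s-solv}

Let a connected solvable group $H=T\ltimes U$ act on $X$.

\begin{lemma}\label{l-pair}
Assume that $A$ generates $1$-jets at the $H$-fixed points. Then $A$ is ample and globally generated. If $A$ is not very ample, then there are distinct $H$-fixed points $x,x'$ with the following properties.
\begin{itemize}
\item[(i)] The sections of $A$ do not separate $x$ and $x'$, and $T$ acts by the same character on the fibers $A_x$ and $A_{x'}$.
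\item[(ii)] Some $H$-stable curve $C$ satisfies $\mult_xC+\mult_{x'}C\geq2$.
\end{itemize}
\end{lemma}

\begin{proof}
By Borel's fixed point theorem, $A$ generates $1$-jets everywhere. So it defines a finite unramified equivariant morphism $X\to\PP^r$. The diagonal is then open in $X\times_{\PP^r}X$. If $A$ is not very ample, its complement is a nonempty projective $H$-stable set. It contains a fixed point $(x,x')$, which satisfies (i).

Suppose that (ii) fails, and let $\pi$ be the blow-up of $\{x,x'\}$. By Lemma \ref{l-nef}, $m\pi^*L-nE$ is nef and big. Then (J1) gives $H^1(X,A\otimes\mm_x\mm_{x'})=0$, contradicting (i).
\end{proof}

\begin{proposition}\label{p-solv}
Assume that $X^H$ is finite and that all $H$-stable curves are smooth. Then $A$ is very ample. The assumption on curves follows from the finiteness of $X^H$ if $H$ is unipotent, or if $H$ is a torus whose tangent weights at each fixed point are pairwise non-proportional (the GKM case).
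\end{proposition}

\begin{proof}
For $x\in X^H$, Lemma \ref{l-nef} and (J1) give $H^1(X,A\otimes\mm_x^2)=0$, since $m>n+1$. Suppose that $A$ is not very ample, and take $x,x',C$ as in Lemma \ref{l-pair}. Being smooth, $C$ contains both points. By Lemma \ref{l-curves} applied to $A$, both $U$ and $T$ act trivially on $C$. This contradicts the finiteness of $X^H$.

The last assertion follows from Lemma \ref{l-curves}(i) in the unipotent case. In the GKM case all cells at fixed points are lines, and a stable curve coincides with one of them near each of its fixed points.
\end{proof}

\subsection{The quotient curve}\label{s-quot}

We return to a connected reductive group $G$ acting on $X$ with complexity at most one. Put $K=\CC(X)^{B^-}$.

\begin{lemma}\label{l-eigen}
Let $M$ be an ample $G$-linearized line bundle on $X$. Let $Y\subseteq X$ be a reduced closed $T$-stable subscheme which is pointwise fixed by $U$. For large $N$, every eigensection of $NM$ on $Y$ is the restriction of a $B^-$-eigensection on $X$.
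\end{lemma}

\begin{proof}
For large $N$, the module $R=H^0(X,NM)$ surjects onto $H^0(Y,NM)$, on which $U$ acts trivially. Since $R=R^{U^-}\oplus(\mathrm{Lie}\,U)\cdot R$, the $T$-module $R^{U^-}$ already surjects.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $A$ is not very ample. By Theorem \ref{t-jets}, Lemma \ref{l-pair} applies with $H=B$. Let $x,x',C$ be as in that lemma.

\emph{Step 1. The rational quotient is defined at $x$ and $x'$.} Apply Lemma \ref{l-eigen} to $M=A$ and $Y=\{x,x'\}$. As the characters at $x$ and $x'$ agree, we get a function $\varphi\in K$ which is regular at both points and takes distinct values there. Hence $K$ is the function field of a smooth projective curve $\Gamma$.

By normality, the integral closure of $\CC[\varphi]$ in $K$ lies in $\OO_{X,x}$ and in $\OO_{X,x'}$. So the $B^-$-invariant rational map $q:X\dashrightarrow\Gamma$ is defined at $x$ and $x'$.

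\emph{Step 2. Every $B$-stable curve $C'$ through $x$ is smooth at $x$, and likewise for $x'$.} If $U$ acts nontrivially on $C'$, this is Lemma \ref{l-curves}(i). If $T$ acts trivially, then $C'$ is a component of the smooth variety $X^T$, by Theorem \ref{t-jets}.

So assume that $U$ acts trivially and $T$ nontrivially. Near $x$, the curve $C'$ is the spectrum of $\CC[t^{a_1},\dots,t^{a_r}]$, where $t$ is an eigenfunction and $\sum n_ja_j=1$ for some integers $n_j$. Each $t^{a_j}$ is a quotient of two eigensections of a large multiple of $L$ on $C'$, whose denominator does not vanish at $x$. By Lemma \ref{l-eigen}, it is therefore the restriction of a $B^-$-eigenfunction $g_j$ which is regular at $x$. Put
$$\gamma=\prod_jg_j^{n_j},\qquad\theta=\gamma^{a_1}/g_1.$$
Then $\theta$ has weight zero, so $\theta\in K$. Moreover $\theta$ is a unit at the generic point of $C'$.

Since $q$ is $T$-invariant and defined at $x$, it sends the generic point of $C'$ to $q(x)$. Hence $\theta$ has order zero at $q(x)$ on $\Gamma$, and so is a unit at $x$. Thus $\gamma^{a_1}=\theta g_1$ is regular at $x$, and by normality so is $\gamma$. As $\gamma$ restricts to $t$, the curve $C'$ is smooth at $x$.

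\emph{Step 3. A divisor through $x'$.} By Step 2 and Lemma \ref{l-pair}(ii), the curve $C$ contains both $x$ and $x'$. By Lemma \ref{l-curves}, it is pointwise fixed by $B$. In particular it is a smooth component of $X^T$.

Let $r$ be large. Since $L\cdot C\geq1$, the line bundle $3rL$ has sections $\sigma_0,\sigma_1,\sigma$ on $C$ vanishing at $x'$ to orders exactly $0$, $1$ and $2r$, with $\sigma(x)\neq0$. By Lemma \ref{l-eigen} they extend to $B^-$-eigensections on $X$, all of the same weight.

The functions $\tau=\sigma_1/\sigma_0$ and $\sigma/\sigma_0$ belong to $K$ and are regular at $x'$. So they lie in the discrete valuation ring $\OO_{\Gamma,q(x')}$. As $\tau|_C$ has order one at $x'$, the function $\tau$ is a uniformizer of this ring. Restricting to $C$ again, we see that $\sigma/\sigma_0$ is a unit times $\tau^{2r}$. Therefore
$$D=\tfrac1{2r}\dv(\sigma)\sim_\QQ\tfrac32L$$
does not pass through $x$, and coincides with $\dv(\tau)$ near $x'$. In particular $\JJ(D)_x=\OO_{X,x}$ and $\JJ(D)_{x'}\subseteq\mm_{x'}$.

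\emph{Step 4. Conclusion.} Let $\pi$ be the blow-up of $x$ alone. By Step 2 and Lemma \ref{l-nef}, $\pi^*L-E$ is nef. Since $m-\frac32>n$, the divisor $\pi^*(mL-D)-nE$ is nef and big. We have $\JJ(D\cdot\mm_x^n)=\JJ(D)\cap\mm_x$. So (J1) provides a section of $A\otimes\JJ(D)$ which does not vanish at $x$. It vanishes at $x'$, contradicting Lemma \ref{l-pair}(i).
\end{proof}

\begin{proof}[Proof of Corollary C]
If the group has rank at least two, then its maximal torus acts with complexity at most one, and Theorem B applies. Otherwise $\SL_2$ acts nontrivially on $X$. If its general orbits have dimension at least two, then the general $B$-orbits have dimension two, and Theorem B applies again.

In the remaining case all orbits have dimension at most one. There is no fixed point, by Luna's slice theorem, because every nontrivial $\SL_2$-module has an orbit of dimension at least two. So all orbits are projective lines, and the bijective morphism $\SL_2/B\times X^B\to X$ is an isomorphism. Thus $X=\PP^1\times S$ for a smooth surface $S$, and $L=\OO(d)\boxtimes M$ with $d\geq1$ and $M$ ample. For $m\geq5$, the line bundle $K_S+mM$ is very ample by \cite{Rei88}. Hence so is $A=\OO(md-2)\boxtimes(K_S+mM)$.
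\end{proof}

\begin{thebibliography}{HMP10}

\bibitem[AI20]{AI20} K. Altmann, N. Ilten. \emph{Fujita's freeness conjecture for $T$-varieties of complexity one.} Michigan Math. J. 69 (2020); arXiv:1712.09927.

\bibitem[BB73]{BB73} A. Bia{\l}ynicki-Birula. \emph{Some theorems on actions of algebraic groups.} Ann. of Math. 98 (1973), 480--497.

\bibitem[BHK22]{BHK22} I. Biswas, K. Hanumanthu, S. S. Kannan. \emph{On the Seshadri constants of equivariant bundles over Bott--Samelson varieties and wonderful compactifications.} arXiv:2201.04519.

\bibitem[Bri97]{Bri97} M. Brion. \emph{Equivariant Chow groups for torus actions.} Transform. Groups 2 (1997), 225--267.

\bibitem[Dao26]{Dao26} K. Dao. \emph{Fujita's very ampleness conjecture for $\PP^{n-1}$-bundles over curves.} arXiv:2611.09532.

\bibitem[DiR99]{DiR99} S. Di Rocco. \emph{Generation of $k$-jets on toric varieties.} Math. Z. 231 (1999), 169--188.

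\bibitem[EL93]{EL93} L. Ein, R. Lazarsfeld. \emph{Global generation of pluricanonical and adjoint linear series on smooth projective threefolds.} J. Amer. Math. Soc. 6 (1993), 875--903.

\bibitem[Fuj87]{Fuj87} T. Fujita. \emph{On polarized manifolds whose adjoint bundles are not semipositive.} Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. 10 (1987), 167--178.

\bibitem[HMP10]{HMP10} M. Hering, M. Musta\c{t}\u{a}, S. Payne. \emph{Positivity properties of toric vector bundles.} Ann. Inst. Fourier 60 (2010), 607--640.

\bibitem[Hir84]{Hir84} A. Hirschowitz. \emph{Le groupe de Chow \'equivariant.} C. R. Acad. Sci. Paris 298 (1984), 87--89.

\bibitem[Kaw97]{Kaw97} Y. Kawamata. \emph{On Fujita's freeness conjecture for $3$-folds and $4$-folds.} Math. Ann. 308 (1997), 491--505.

\bibitem[Kno95]{Kno95} F. Knop. \emph{On the set of orbits for a Borel subgroup.} Comment. Math. Helv. 70 (1995), 285--309.

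\bibitem[Laz04]{Laz04} R. Lazarsfeld. \emph{Positivity in algebraic geometry I, II.} Springer, 2004.

\bibitem[LV83]{LV83} D. Luna, Th. Vust. \emph{Plongements d'espaces homog\`enes.} Comment. Math. Helv. 58 (1983), 186--245.

\bibitem[Mus02]{Mus02} M. Musta\c{t}\u{a}. \emph{Vanishing theorems on toric varieties.} Tohoku Math. J. 54 (2002), 451--470.

\bibitem[OAI26]{OAI26} OpenAI. \emph{Fujita's freeness conjecture.} Preprint, September 23, 2026, \url{github.com/openai/math}.

\bibitem[Pay06]{Pay06} S. Payne. \emph{Fujita's very ampleness conjecture for singular toric varieties.} Tohoku Math. J. 58 (2006), 447--459.

\bibitem[Rei88]{Rei88} I. Reider. \emph{Vector bundles of rank $2$ and linear systems on algebraic surfaces.} Ann. of Math. 127 (1988), 309--316.

\bibitem[Tim11]{Tim11} D. A. Timashev. \emph{Homogeneous spaces and equivariant embeddings.} Encyclopaedia Math. Sci. 138, Springer, 2011.

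\bibitem[Vin86]{Vin86} \`E. B. Vinberg. \emph{Complexity of actions of reductive groups.} Funct. Anal. Appl. 20 (1986), 1--11.

\bibitem[YZ20]{YZ20} F. Ye, Z. Zhu. \emph{On Fujita's freeness conjecture in dimension $5$.} Adv. Math. 371 (2020), 107210.

\end{thebibliography}

\end{document}
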